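\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\proof}{\noindent{\bf Proof:\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{A Near-Optimal Characterization of\\
Higher-Dimensional Orthogonal Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Fekete and Schepers, $n$ boxes fit into a $d$-dimensional
container if and only if a suitable $d$-tuple of graphs exists.
We show that the tuple can be taken from one short list that is fixed
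before any size is known, and we determine how short this list can be.
For every fixed $d\ge3$, its minimum length is $n^{(d+o(1))n}$.
The list represents all placements of $n$ disjoint boxes. For $d=3$, this
lowers the exponent of the sequence quintuple from $5$ to the optimal value $3$.

Our lower bound holds for every cover of the packable size vectors by convex
sets. As a consequence, the least number of integer variables in a mixed integer
formulation of these vectors is $(d+o(1))\,n\log_2n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em orthogonal packing problem} asks whether $n$ axis-parallel boxes can be
translated into a $d$-dimensional container without overlap. It underlies
container loading, chip layout, and the scheduling of reconfigurable hardware.
Once a separating direction has been chosen for every pair of boxes, all remaining
constraints are linear, even if the sizes are variables. Hence it is
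important to know how many such choices have to be examined.

Fekete and Schepers (2004) proved that a packing exists if and only if there is a
{\em packing class}: a tuple of $d$ interval graphs with no common edge, such that
every stable set of the $i$th graph fits along the $i$th axis.
Their theorem ranges over all tuples of interval graphs, and it does not say how
many tuples are needed.

In the plane, this question is fairly well understood.
Jerrum (1985) and Murata et al.\ (1996) showed that the $(n!)^2$
{\em sequence pairs} represent all placements of $n$ rectangles.
Silvanus and Vygen (2017) proved that the least number of representations needed
is $\Omega(n!\cdot6.828^n)$ and $O(n!\cdot11.091^n)$.

Much less is known in three or more dimensions.
Yamazaki et al.\ (2000) showed that {\em sequence triples} describe a restricted family
of three-dimensional packings, and that the $(n!)^5$ {\em sequence quintuples}
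describe all of them. In general, one can record the order of all endpoints on
$d-1$ axes and the order of the lower endpoints on the last axis, which gives
$n^{(2d-1+o(1))n}$ representations. We know of no better exponent for a list that is
independent of the sizes, and of no lower bound beyond $n!\,2^{\Omega(n)}$.
Two related results concern different tasks. Wang et al.\ (2008) gave
$(n+1)^{n-1}(n!)^2$ codes for the compact placements of three-dimensional boxes;
here a placement is computed from a code together with the given sizes.
Bonichon, Muller, and Tanasa (2025) encoded generic box partitions,
which have no empty space, by tuples of permutations.

In this paper we determine the exponent in all dimensions. We weaken
``interval graph'' to ``cocomparability graph'' and prove that the characterization
of Fekete and Schepers remains true when the tuple must come from a fixed list of
length $n^{dn}(\log n)^{O(n)}$. For $d\ge3$, we also prove that no list of graph
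tuples of any kind can be shorter than $(n/\log n)^{dn}2^{-O(n)}$.
Thus the exponent jumps from $1$ in the plane to $3$ in space.

Section~\ref{sec:prelim} fixes the notation. The list is constructed in
Section~\ref{sec:list}, and its algorithmic use is the subject of
Section~\ref{sec:algo}. Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem Description and Notation}

Let $V=\{1,\dots,n\}$ with $n\ge3$. The dimension $d\ge2$ is fixed, all implied
constants depend on $d$ only, and $\log$ is the natural logarithm.
A {\em box} is a nonempty product of half-open intervals,
\[
B=\prod_{i=1}^d\,[\lo_i(B),\hi_i(B)).
\]
A {\em placement} is a family $(B_v)_{v\in V}$ of pairwise disjoint boxes.
Let $w:V\to\R_{>0}^d$ and $W\in\R_{>0}^d$. A placement is a {\em packing} of
$(V,w,W)$ if each $B_v$ has side lengths $w(v)$ and lies in the
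{\em container} $\prod_i[0,W_i)$. If there is such a packing, we call $w$
{\em packable}. A box {\em spans} axis $i$ if its $i$th interval is $[0,W_i)$.

\subsection{Packing Classes}

Consider the following properties of a tuple of graphs $G_i=(V,E_i)$, $i=1,\dots,d$.
\begin{itemize}
\item[$P1$:] All $G_i$ are interval graphs.
\item[$P2$:] $\sum_{v\in S}w_i(v)\le W_i$ for all $i$ and all stable sets $S$ of $G_i$.
\item[$P3$:] $E_1\cap\dots\cap E_d=\emptyset$.
\end{itemize}
A tuple with all three properties is a {\em packing class}.

\begin{prop}[Fekete and Schepers 2004]\label{pr:fs}
$(V,w,W)$ has a packing iff it has a packing class.
\end{prop}

\section{Problem formulation and mathematical approach}
\label{sec:list}

\subsection{Modeling the Problem}

Among the three properties, only $P2$ involves the sizes. This suggests choosing
the tuples in advance.

\begin{definition}[Complete List]
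A list of $d$-tuples of graphs on $V$ is {\em complete} if the following holds for all
$w$ and $W$: there is a packing of $(V,w,W)$ iff some member of the list
satisfies $P2$. We write $N_d(n)$ for the minimum length of a complete list.
\end{definition}

In these terms, Proposition~\ref{pr:fs} says that the list of all tuples with
$P1$ and $P3$ is complete. Our list will be drawn from a wider family.

\begin{definition}[Representation, Pattern]
A {\em representation} is a tuple $F=(F_1,\dots,F_d)$ of strict partial orders on
$V$, such that any two elements are comparable in some $F_i$.
It {\em represents} a placement if $(u,v)\in F_i$ implies
$\hi_i(B_u)\le\lo_i(B_v)$.
The {\em pattern} of $F$ is the tuple of the incomparability graphs of the $F_i$.
\end{definition}

So a pattern is a tuple of cocomparability graphs with property $P3$.
The stable sets of its $i$th graph are the chains of $F_i$.
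In a placement represented by $F$, the boxes of such a chain have disjoint
$i$th intervals. This gives:

\begin{observation}\label{ob:nec}
If $F$ represents a packing of $(V,w,W)$, then its pattern satisfies $P2$.
\end{observation}

The converse is the sufficiency argument of Fekete and Schepers, which does not
need the full strength of $P1$.

\begin{lemma}\label{le:suff}
If the pattern of a representation $F$ satisfies $P2$, then $(V,w,W)$ has a packing.
\end{lemma}

\proof
Let $\lo_i(B_v)$ be the largest $w_i$-weight of a possibly empty chain of
$F_i$-predecessors of $v$, and let $\hi_i(B_v)=\lo_i(B_v)+w_i(v)$.
Then $\hi_i(B_v)$ is the weight of a chain, so it is at most $W_i$.
If $(u,v)\in F_i$, then $\hi_i(B_u)\le\lo_i(B_v)$ by transitivity.
Hence the boxes are disjoint.
\qed

It remains to represent all placements by few representations.
Writing down a box by the ranks of its endpoints takes about $2d\log_2n$ bits.
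We will see that half as many bits suffice for a box that cannot be enlarged
without hitting a known obstacle. We therefore enlarge the boxes one at a time,
using a small sample and the boxes enlarged earlier as obstacles.
Only few pairs of enlarged boxes will overlap, and these pairs can be
separated at little cost.

\subsection{Tight Boxes}

A {\em grid box} is a box with all endpoints in $\{0,1,\dots,2n+1\}$.
There are fewer than $(2n+2)^{2d}$ grid boxes.

\begin{definition}[Tight Box]
Let $\cal O$ be a family of at most $n$ grid boxes, called {\em obstacles}; they may
overlap or coincide. A grid box is {\em $j$-tight} for $\cal O$ if it meets exactly
$j$ obstacles, while every grid box properly containing it meets more than $j$.
\end{definition}

Suppose that a facet of a tight box is not on the boundary of $[0,2n+1]^d$.
Moving it outward by one unit makes the box meet an additional obstacle, which we call
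a {\em blocker} of the facet.

For point obstacles, the next lemma is known; see Kaplan et al.\ (2008),
Backer and Keil (2010), and Dumitrescu and Jiang (2013). We need it for
boxes that may share coordinates, so we include a proof. It uses the exponential
embedding familiar from Scarf complexes (Bayer, Peeva, and Sturmfels 1998)
and the following form of the upper bound theorem.

\begin{prop}[McMullen 1970]\label{pr:ubt}
For fixed $D$, a polyhedron in $\R^D$ that is given by $N$ inequalities has
$O(N^{\lfloor D/2\rfloor})$ vertices.
\end{prop}

\begin{lemma}\label{le:zero}
The number of $0$-tight boxes for $\cal O$ is $O(n^d)$.
\end{lemma}

\proof
Let $D=2d$ and $\theta=4D$. For a grid box $M$ and an obstacle $O$, define
\begin{align*}
x(M)&=(\hi_1(M),\dots,\hi_d(M),-\lo_1(M),\dots,-\lo_d(M)),\\
y(O)&=(\lo_1(O),\dots,\lo_d(O),-\hi_1(O),\dots,-\hi_d(O)).
\end{align*}
Then $M$ meets $O$ iff $y_f(O)<x_f(M)$ for all $f=1,\dots,D$.
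Let $\bar x=x([0,2n+1)^d)$, and let $P\subseteq\R^D$ be given by
\[
\theta^{\bar x_f}z_f\ge1\quad(f=1,\dots,D),\qquad
\sum_{f=1}^D\theta^{y_f(O)}z_f\ge1\quad(O\in{\cal O}).
\]
By Proposition~\ref{pr:ubt}, it suffices to map the $0$-tight boxes injectively to
the vertices of $P$.

Let $M$ be $0$-tight and $x=x(M)$. As $M$ meets no obstacle, the point
$(\theta^{-x_f})_f$ belongs to $P$. Since $P$ lies in the positive orthant,
$\sum_f\theta^{x_f}z_f$ attains its minimum over $P$ at a vertex $\zeta$.
The numbers $\xi_f=\theta^{x_f}\zeta_f$ are positive, and their sum is at most $D$.

We claim that $\xi_f\ge3/4$ for all $f$. If $x_f=\bar x_f$, then $\xi_f\ge1$.
Otherwise, facet $f$ has a blocker $O$. It satisfies $y_f(O)=x_f$ and
$y_g(O)\le x_g-1$ for $g\ne f$, so its inequality yields
$1\le\xi_f+D/\theta=\xi_f+1/4$.

Thus $3/4\le\theta^{x_f}\zeta_f\le D$. Because $4D/3<\theta$, the integer $x_f$ is
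determined by $\zeta_f$. Hence $\zeta$ determines $M$.
\qed

The sampling technique of Clarkson and Shor (1989) extends the bound to all $j$.

\begin{lemma}\label{le:level}
The number of $j$-tight boxes for $\cal O$ is $O((j+2)^{2d}n^d)$.
\end{lemma}

\proof
Keep each obstacle independently with probability $\pi=1/(j+2)$.
For a $j$-tight box $M$, select one blocker for every facet not on the boundary.
With probability at least $\pi^{2d}(1-\pi)^j\ge\pi^{2d}/3$, all selected blockers are kept
and all $j$ obstacles meeting $M$ are dropped. In this event, $M$ is $0$-tight for the
obstacles kept. Take expectations and apply Lemma~\ref{le:zero}.
\qed

\subsection{Sufficiency of a Short List}

Let
\[
s=\lceil n/\log n\rceil,\qquad
\Delta=\lceil2d\,\log n\,\log(2n+2)\rceil=O(\log^2n).
\]

\begin{definition}[Code]
A {\em code} consists of the following data.
\begin{enumerate}
\item A set $S\subseteq V$ with $|S|\le s$, and pairwise disjoint grid boxes $M_v$, $v\in S$.
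\item For each $v\in V\setminus S$, in increasing order, a number $j_v$ and a box $M_v$
that is $j_v$-tight for the family of all boxes chosen before it, including those from step~1.
We require $\sum_vj_v\le n\Delta$.
\item Acyclic orientations $H_1,\dots,H_d$ of the following graph $H$.
Its vertices are the symbols $v^-$ and $v^+$ for $v\in V$. It has an edge $\{u^+,v^-\}$
for each ordered pair $u\ne v$ with $M_u\cap M_v\ne\emptyset$.
\end{enumerate}
\end{definition}

A code defines relations
\[
A_i=\{(u,v)\mid \hi_i(M_u)\le\lo_i(M_v)\ \mbox{ or }\ (u^+,v^-)\mbox{ is an arc of }H_i\}.
\]
We call the code {\em valid} if all $A_i$ are acyclic and any two elements of $V$ are
related by some $A_i$. In that case, the transitive closures of the $A_i$ form
{\em the representation of the code}.

\begin{lemma}\label{le:count}
The number of codes is at most $n^{dn}(\log n)^{O(n)}$.
\end{lemma}

\proof
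Step 1 has at most $2^n(2n+2)^{2ds}=2^{O(n)}$ outcomes.

For step 2, put $j_v=0$ for $v\in S$. There are at most
$\binom{n\Delta+n}{n}=2^{O(n)}\Delta^n$ sequences $(j_v)$.
For each of them, Lemma~\ref{le:level} and the inequality of arithmetic and geometric means
bound the number of choices for the boxes by
\[
2^{O(n)}\,n^{dn}\prod_{v\in V}(j_v+2)^{2d}\le2^{O(n)}\,n^{dn}(\Delta+2)^{2dn}.
\]

For step 3, note that an acyclic orientation is determined by its outdegrees.
Indeed, if two orientations have the same outdegrees, then the arcs of the first
that are reversed in the second form a union of directed cycles.
Exactly $\sum_vj_v\le n\Delta$ pairs of the boxes $M_v$ intersect, so $H$ has $2n$ vertices
and average degree at most $2\Delta$. Hence the number of choices for each $H_i$ is at most
$\prod_{x}(\deg_H(x)+1)\le(2\Delta+1)^{2n}$.

Altogether, there are at most $2^{O(n)}n^{dn}\Delta^{(4d+1)n}$ codes.
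\qed

\begin{lemma}\label{le:cover}
Every placement is represented by the representation of a valid code.
\end{lemma}

\proof
On each axis, replace the $2n$ endpoints by their ranks $1,\dots,2n$.
Among equal endpoints, let the upper ones precede the lower ones.
This does not change which of the inequalities $\hi_i(B_u)\le\lo_i(B_v)$ hold.
So we may assume that the $B_v$ are grid boxes with distinct endpoints on each axis.

We choose $S$ as a net in the sense of Haussler and Welzl (1987).
Draw $s$ elements of $V$ independently and uniformly.
A grid box that meets more than $\Delta$ of the $B_v$ misses all drawn boxes
with probability at most $\exp(-\Delta s/n)\le(2n+2)^{-2d}$.
By the union bound, there is a set $S$ with $|S|\le s$ such that
\begin{equation}\label{eq:net}
\mbox{a grid box missing all $B_v$, $v\in S$, meets at most $\Delta$ boxes of the placement.}
\end{equation}

Let $M_v=B_v$ for $v\in S$, and treat the other $v$ in increasing order.
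The obstacles for $v$ are all boxes $M_u$ chosen earlier. Let $j_v$ be the number of
obstacles that meet $B_v$. Among the grid boxes that contain $B_v$ and meet no
further obstacle, let $M_v$ be maximal under inclusion. Then $M_v$ is $j_v$-tight.

If $u\notin S$, then $B_u$ misses all boxes from $S$, and therefore so does $M_u$.
By (\ref{eq:net}), $M_u$ meets at most $\Delta$ of the $B_v$.
If $u\in S$, then $M_u$ meets only $B_u$. Consequently,
\[
\sum_vj_v=\bigl|\{(u,v)\mid u\mbox{ is treated before }v,\ M_u\cap B_v\ne\emptyset\}\bigr|\le n\Delta .
\]

To obtain $H_i$, identify $v^-$ with $\lo_i(B_v)$ and $v^+$ with $\hi_i(B_v)$, and direct
each edge of $H$ from the smaller number to the larger. This completes a code.

Since $B_v\subseteq M_v$, each $(u,v)\in A_i$ satisfies $\hi_i(B_u)\le\lo_i(B_v)$.
Hence $A_i$ is acyclic, and the same inequality holds for all pairs in its transitive closure.
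Finally, let $u\ne v$. If $M_u$ and $M_v$ are disjoint, then they are separated along
some axis $i$, so $A_i$ relates $u$ and $v$. Otherwise, $H$ contains both
$\{u^+,v^-\}$ and $\{v^+,u^-\}$. As $B_u$ and $B_v$ are separated along some axis $i$,
again $A_i$ relates $u$ and $v$.
\qed

Let $\cal L$ be the list of the patterns of the representations of all valid codes.
Observation~\ref{ob:nec} and Lemmas~\ref{le:suff}, \ref{le:count}, and~\ref{le:cover}
yield our main theorem.

\begin{theorem}\label{th:main}
For every fixed $d\ge2$, there is a list $\cal L$ of at most $n^{dn}(\log n)^{O(n)}$
patterns, depending only on $n$ and $d$, such that for all $w$ and $W$,
\[
(V,w,W)\mbox{ has a packing}\quad\Longleftrightarrow\quad
\mbox{some member of $\cal L$ satisfies $P2$.}
\]
Moreover, $n^{dn}(\log n)^{O(n)}$ representations suffice to represent all placements
of $n$ boxes in $\R^d$.
\end{theorem}

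\begin{remark}
Every packing class is contained, graph by graph, in a member of $\cal L$.
To see this, take interval models of its $d$ graphs. By $P3$, their products form a
placement, to which Lemma~\ref{le:cover} applies. Since adding edges preserves $P2$,
one test of a member of $\cal L$ replaces the tests of all classes that it contains.
\end{remark}

\section{Algorithmic Implications}
\label{sec:algo}

\subsection{Building the List}

The sample in Lemma~\ref{le:cover} occurs only in the analysis. The list itself can be
generated deterministically by a depth-first search over all codes.
In step 2, the tight boxes are found by inspecting the polynomially many grid boxes.
In step 3, the edges are oriented one at a time; there are no dead ends, because every
acyclic partial orientation has an acyclic completion.
The search tree has polynomial depth, and the estimate of Lemma~\ref{le:count}
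applies to each of its levels. Thus all representations are produced, possibly with
repetitions, in time $n^{dn}(\log n)^{O(n)}$ and polynomial space.

Now consider a placement problem whose objective and constraints, apart from disjointness,
are convex in the endpoints of the boxes. Examples are quadratic wire length, variable
side lengths, and precedence constraints. Such a problem splits into
$n^{dn}(\log n)^{O(n)}$ convex programs, one for each representation.

We do not claim a faster algorithm for the decision problem with one given size function.
There, the gapless packings of Fekete and Schepers can already be enumerated through
$d$ rooted forests, in $(n+1)^{d(n-1)}$ ways. But which pairs of boxes such forests
separate depends on the sizes, so they do not provide a complete list.

\subsection{Mixed Integer Formulations}
\label{sec:mip}

Scale the container to the unit cube. A {\em formulation with $t$ integer variables} is a
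convex set $K\subseteq\R^{dn}\times\R^h\times\R^t$, for some $h$, such that a positive
vector $w$ is packable iff $(w,y,z)\in K$ for some $y\in\R^h$ and $z\in\mathbb{Z}^t$.

Theorem~\ref{th:main} gives a linear formulation with $t=\lceil\log_2|{\cal L}|\rceil$.
For $G\in\cal L$, let $P_G$ be the polytope of all $w\ge0$ satisfying $P2$.
Choose distinct vectors $z_G\in\{0,1\}^t$, and let $K$ be the convex hull of the sets
$P_G\times\{z_G\}$. A vertex of the cube is not a convex combination of other vertices,
so the points of $K$ with integral $z$ are exactly the points of these sets.
We make no claim about the number of inequalities that define $K$.
The next section shows that the number of integer variables is asymptotically optimal for $d\ge3$.

\section{A Complexity Result}
\label{sec:lower}

A complete list does not have to represent every placement; it only has to cover one
packing for each packable size function. One might therefore hope for a list that is
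much shorter than $\cal L$. The following theorem rules this out.

\begin{theorem}\label{th:lower}
For every fixed $d\ge3$, there are a container and a set of
$(n/\log n)^{dn}\,2^{-O(n)}$ packable size functions on $V$, such that
$(w+w')/2$ is not packable for any two distinct members $w,w'$.
\end{theorem}

The main difficulty is that we may prescribe only the sizes of boxes, not their positions.
We first show how to lock long boxes into place, using independent numbers to
constrain a tiling, as Dehn (1903) did.

Let $p\ne r$ be two axes, and call the other $e=d-2\ge1$ axes {\em transverse}.
Let $C=\prod_i[0,W_i)$ be a container with $W_i=1$ on all transverse axes.
Let $R$ be a nonempty set of boxes, called {\em rods}, with {\em home positions} in $C$
such that
\begin{itemize}
\item every rod spans axis $r$,
\item the intervals of the rods on axis $p$ are pairwise disjoint,
\item the $2e|R|$ transverse endpoints lie in $(0,1)$ and are algebraically independent over $\Q$.
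\end{itemize}
Let $C'$ and $R'$ arise from $C$ and $R$ by replacing $[0,W_r)$ with $[0,3W_r)$.

\begin{lemma}\label{le:pin}
There is a set $T$ of $O(|R|)$ boxes with the following properties.
\begin{enumerate}
\item[(a)] If the rods are at home, then $T$ tiles the part of $C'\setminus C$ outside of $R'$.
\item[(b)] Let $U$ be any set of boxes. Every packing of $U\cup R'\cup T$ into $C'$ yields a
packing of $U\cup R$ into $C$ in which each rod has its home interval on axis $p$.
It is obtained by reflecting axis $p$ if necessary, deleting $T$, shortening the rods, and
translating the boxes of $U$ that do not lie in $C$ by $-2W_r$ along axis $r$.
\end{enumerate}
\end{lemma}

\proof
Let $Y=[0,1)^e$. Cut $[0,W_p)$ at the endpoints of the rods into consecutive nonempty
intervals $J_1,\dots,J_\ell$, where $\ell\le2|R|+1$. Put $J_0=J_{\ell+1}=\emptyset$.
If $J_j$ is the interval of a rod, let $Z_j\subseteq Y$ be the transverse projection of this rod.
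Otherwise, let $Z_j$ be any box in $Y$ with endpoints in $(0,1)$.
Choose sufficiently small numbers $\eta_0,\dots,\eta_\ell>0$.
We make these choices such that the $\eta_j$ and all endpoints of the $Z_j$ are
algebraically independent.

We tile $[0,W_p)\times Y$ as follows. For $j=0,\dots,\ell$, there is a {\em link}
\[
L_j=(J_j\cup J_{j+1})\times
\begin{cases}
\{y\in Y\mid y_1<\eta_j\},&j\mbox{ even},\\
\{y\in Y\mid y_1\ge1-\eta_j\},&j\mbox{ odd}.
\end{cases}
\]
Over $J_j$, the links $L_{j-1}$ and $L_j$ leave free a box $Y_j\subseteq Y$ that contains
$Z_j$ with room on all sides. For $h=1,\dots,e$, let $Z_j^{h,-}$ (resp.\ $Z_j^{h,+}$)
consist of the points of $Y_j$ whose first $h-1$ coordinates lie in the corresponding
intervals of $Z_j$, and whose $h$th coordinate lies below (resp.\ above) the $h$th interval
of $Z_j$. Together with $Z_j$, these $2e$ boxes partition $Y_j$.
Their products with $J_j$, along with the {\em center} $J_j\times Z_j$, form the
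{\em group} $K_j$.

Let $T$ consist of all tiles other than the projections of the rods, each extended by the
interval $[W_r,3W_r)$ on axis $r$. This proves (a).

The {\em weight} of a tile is the $e$-dimensional volume of its transverse projection.
We claim that
\begin{equation}\label{eq:column}
\mbox{every set $X$ of tiles of total weight $1$ equals $K_j\cup\{L_{j-1},L_j\}$ for some $j$.}
\end{equation}
By algebraic independence, the total weight of $X$ is identically $1$ as a polynomial in
the $\eta_j$ and the endpoints. Fix $j$, and write $Z_j=\prod_h[\lambda_h,\mu_h)$.
We proceed by downward induction on $h=e,\dots,1$. Assume that the tiles belonging to $Z_j$
and to all $Z_j^{g,\pm}$ with $g>h$ are either all in $X$ or all outside of $X$;
for $h=e$ this is trivial. Their total weight is $A(\mu_h-\lambda_h)$, where
$A=\prod_{g<h}(\mu_g-\lambda_g)$. The only other weight that involves $\lambda_h$ is that of
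$Z_j^{h,-}$, in which $\lambda_h$ has coefficient $A$. Likewise, the only other weight that
involves $\mu_h$ is that of $Z_j^{h,+}$, with coefficient $-A$.
As both variables must cancel, each of these two tiles is in $X$ iff the center is.
It follows that $X$ consists of whole groups and of links.
Now $K_j$ has weight $1-\eta_{j-1}-\eta_j$, and $L_j$ has weight $\eta_j$.
The constant term shows that $X$ contains exactly one group, and the remaining terms
determine the links. This proves (\ref{eq:column}).

Consider a packing as in (b). On axis $r$, every box of $T\cup R'$ covers $[W_r,2W_r)$.
So the projections of these boxes along axis $r$ are disjoint, and by volume they tile
$[0,W_p)\times Y$. For each $x\in[0,W_p)$, the tiles whose interval on axis $p$ contains $x$
have total weight $1$. By (\ref{eq:column}), the intervals $I_1,\dots,I_\ell$ of the centers
partition $[0,W_p)$, and the interval of $L_j$ is $I_j\cup I_{j+1}$ for $1\le j<\ell$.
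Hence $I_j$ and $I_{j+1}$ are adjacent. After a reflection, if necessary, we have $I_j=J_j$
for all $j$, so the rods have their home intervals.

The part of $C'$ with $W_r\le x_r<2W_r$ is filled by $T\cup R'$. Thus each box of $U$ is
either {\em low}, i.e., contained in $C$, or {\em high}, i.e., contained in $\{x_r\ge2W_r\}$.
If the projections of a low box $B$ and a high box $B'$ share a point, then a box of $T$
lies between them, so $\hi_r(B)+2W_r\le\lo_r(B')$.
Therefore the translation moves all high boxes into $C$ without creating an overlap.
\qed

\noindent{\bf Proof of Theorem~\ref{th:lower}:\ \ }
We may assume that $n$ is large. Let $m=\lfloor n/\log n\rfloor$ and $k=d-1\ge2$.
We call axis $d$ {\em vertical} and the axes $1,\dots,k$ {\em horizontal};
horizontal indices are taken modulo $k$. We build a frame of $O(m)$ boxes.
Almost all remaining boxes will each choose one of $m^k$ horizontal shapes and
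one of $m$ vertical gaps.

\subsubsection*{Constructing the shapes}

We adapt the staircase construction of point sets with many maximal empty boxes; see
Kaplan et al.\ (2008) and Dumitrescu and Jiang (2013). For each horizontal axis $i$, choose
\[
0=a_{i,0}<a_{i,1}<\dots<a_{i,m+1}=1/10,
\]
such that $1$ and the $km$ numbers $a_{i,j}$ with $1\le j\le m$ are linearly independent over $\Q$.
Let $b_{i,j}=1/10-a_{i,j}$. For $t\in\{0,\dots,m+1\}^k$, put
\[
\delta_i(t)=a_{i,t_i}+b_{i-1,t_{i-1}}<1/4 .
\]
We claim that for distinct $t,t'\in\{1,\dots,m\}^k$ and every $t''\in\{0,\dots,m+1\}^k$,
\begin{equation}\label{eq:mid}
\delta_i(t)+\delta_i(t')<2\delta_i(t'')\quad\mbox{for some }i.
\end{equation}
Suppose not. Since $\sum_i\delta_i(\cdot)=k/10$ is constant, equality then holds for all $i$.
This means that the numbers $g_i=a_{i,t_i}+a_{i,t'_i}-2a_{i,t''_i}$ satisfy $g_i=g_{i-1}$.
Take $i$ with $t_i\ne t'_i$. At least one of $a_{i,t_i}$ and $a_{i,t'_i}$ has a nonzero
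coefficient in $g_i$, and neither occurs in $g_{i-1}$, because $k\ge2$.
This contradicts linear independence.

For each horizontal $i$ and $j=0,\dots,m$, we place a {\em post} $(i,j)$ in the unit cube.
It spans the vertical axis and has very short horizontal sides.
Its lower endpoint on axis $i$ is $1-a_{i,j+1}$, its upper endpoint on axis $i+1$ is $b_{i,j}$,
and its other horizontal intervals lie close to $1/2$.
On each horizontal axis, we can choose the intervals of all posts pairwise disjoint,
with endpoints in $(0,1)$.

The conditions (\ref{eq:mid}) are finitely many strict inequalities. So we may perturb the
positive $a_{i,j}$, the positive $b_{i,j}$, and the other horizontal endpoints slightly and
independently, keeping (\ref{eq:mid}), the bound $\delta_i<1/4$, and all order relations.
Each positive $a_{i,j}$ or $b_{i,j}$ defines just one endpoint. Hence we may assume that
all horizontal endpoints of the posts are algebraically independent.
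We still have $a_{i,0}=b_{i,m+1}=0$.

Call a box {\em wide} if all its horizontal sides exceed $3/4$.
For a wide box $B$ in the unit cube, let $\alpha_i=1-\hi_i(B)$ and $\beta_i=\lo_i(B)$.
As $B$ covers $[1/4,3/4]$ on each horizontal axis, it misses post $(i,j)$ iff
$\alpha_i\ge a_{i,j+1}$ or $\beta_{i+1}\ge b_{i,j}$.
Therefore $B$ misses all posts iff there is a $t\in\{0,\dots,m+1\}^k$ with
\begin{equation}\label{eq:stairs}
\alpha_i\ge a_{i,t_i}\quad\mbox{and}\quad\beta_{i+1}\ge b_{i,t_i}\qquad\mbox{for all }i.
\end{equation}
Here sufficiency follows from the monotonicity of the $a_{i,j}$ and $b_{i,j}$ in $j$.
For necessity, let $t_i$ be the largest $j$ with $\alpha_i\ge a_{i,j}$.
By (\ref{eq:stairs}), a wide box of height at most $1$ can be placed between the posts iff,
for some $t$, its $i$th side is at most $1-\delta_i(t)$ for all horizontal $i$.

\subsubsection*{Constructing the frame}

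We add $m-1$ {\em plates} to the unit cube. Each plate spans axis $1$.
On the axes $2,\dots,k$, its intervals lie in $[1/4,3/4]$ and have length greater than $1/4$;
all these endpoints are algebraically independent.
The vertical intervals of the plates are disjoint and leave $m$ {\em gaps} in $[0,1)$,
whose lengths $\gamma_1,\dots,\gamma_m$ are linearly independent over $\Q$.
No plate meets a post: post $(i,j)$ avoids $[1/4,3/4]$ on the axes $i$ and $i+1$, and at least
one of these is not axis $1$.

Apply Lemma~\ref{le:pin} to the posts $k$ times in succession, with $r=d$ and $p=1,\dots,k$.
The container becomes $[0,1)^k\times[0,3^k)$.
Then apply the lemma once to the plates, with $r=1$ and $p=d$.
Let $C^*$ be the resulting container. The {\em frame} consists of the lengthened posts and plates
and the $d$ sets $T$. It has at most $\kappa m$ boxes, for an integer $\kappa$ depending on $d$ only.

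Let $U$ be a set of further boxes. If $U$ can be packed into the unit cube with all posts and plates at
home, then by part (a) of the lemma, $U$ and the frame can be packed into $C^*$.

Conversely, suppose that $U$ and the frame are packed into $C^*$. We undo the $d$ steps in reverse
order, using part (b). The first use gives the plates their home intervals on the vertical axis.
From then on, the plates lie in the unit cube. So the later uses do not translate them, and they
reflect only horizontal axes. Each later use gives the posts their home intervals on one horizontal axis,
without affecting the other horizontal axes. We conclude:
\begin{equation}\label{eq:frame}
\parbox{0.85\textwidth}{$U$, the posts, and the plates can be packed into the unit cube, such that
the posts are at home and the plates have their home intervals on the vertical axis.}
\end{equation}

\subsubsection*{Constructing the size functions}

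Let $q=\lfloor n/m\rfloor-\kappa$, and let $U$ consist of $N=mq$ boxes, called {\em slabs}.
Consider any map $\tau:U\to\{1,\dots,m\}^k$, and any map $f:U\to\{1,\dots,m\}$ that takes each value
exactly $q$ times. Give slab $v$ the sizes
\[
w_i(v)=1-\delta_i(\tau(v))\quad(i=1,\dots,k),\qquad w_d(v)=\gamma_{f(v)}/q .
\]
Each slab fits between the posts, and the slabs with $f(v)=j$ can be stacked in gap $j$.
Hence the slabs and the frame can be packed into $C^*$.

Now suppose that the average of the size functions for $(\tau,f)$ and $(\tau',f')$ is packable.
Averaging does not change the frame, so there is a packing as in (\ref{eq:frame}).
Each averaged slab $v$ is wide and misses the posts. By (\ref{eq:stairs}), there is a $t''$ with
$\delta_i(\tau(v))+\delta_i(\tau'(v))\ge2\delta_i(t'')$ for all $i$.
By (\ref{eq:mid}), this implies $\tau(v)=\tau'(v)$.

On each horizontal axis, a slab overlaps every other slab and every plate, as their lengths add up
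to more than $1$. Thus the slabs occupy disjoint vertical intervals inside the gaps.
Their total height is $\sum_j\gamma_j$, so all gaps are full:
\[
\gamma_j=\sum_{v\ \mathrm{in\ gap}\ j}\frac{\gamma_{f(v)}+\gamma_{f'(v)}}{2q}\qquad(j=1,\dots,m).
\]
All coefficients are positive, so linear independence gives $f(v)=f'(v)=j$ for each $v$ in gap $j$.
Hence $(\tau,f)=(\tau',f')$.

We have used at most $N+\kappa m\le n$ boxes. To add one more box, lengthen the container by $1$ along
axis $1$, and add a box of length $1$ that spans all other axes. This affects the packability of none of
the size functions or their averages, since the new box can be cut out of any packing.
So we may assume that there are exactly $n$ boxes.

The number of maps $f$ is the largest of the at most $(N+1)^m$ multinomial coefficients
whose sum is $m^N$. Since $N\ge n-(\kappa+1)m$ and $m\log n\le n$, the number of pairs $(\tau,f)$ is at least
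\[
\frac{m^{kN}\,m^N}{(N+1)^m}\ \ge\ \left(\frac{n}{\log n}\right)^{dn}2^{-O(n)}.
\]
\qed

\begin{remark}
Independence was used only to keep finitely many nonzero polynomials from vanishing.
Hence all sizes in Theorem~\ref{th:lower} can be chosen rational.
\end{remark}

\begin{corollary}\label{co:tight}
Let $d\ge3$ be fixed. Then
\[
\log N_d(n)=d\,n\log n+O(n\log\log n),
\]
and the same estimate holds for the least number of representations that represent all placements.
The least number of integer variables in a formulation is $d\,n\log_2n+O(n\log\log n)$.
\end{corollary}

\proof
The upper bounds follow from Theorem~\ref{th:main} and Section~\ref{sec:mip}.

Fix the container of Theorem~\ref{th:lower}. For a member of a complete list, the size functions
satisfying $P2$ form a convex set, and all of them are packable. So this set contains at most one of
the size functions from Theorem~\ref{th:lower}. This bounds $N_d(n)$ from below.
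If a set of representations represents all placements, then their patterns form a complete list,
by Observation~\ref{ob:nec} and Lemma~\ref{le:suff}.

For formulations, we rescale the axes and use the midpoint argument of Lubin, Vielma, and Zadik (2022).
Lift each size function from Theorem~\ref{th:lower} to a point $(w,y,z)\in K$ with integral $z$.
If two of the vectors $z$ were congruent modulo $2$, then the average of the two points would show
that $(w+w')/2$ is packable. Hence $2^t$ is at least the number of these size functions.
\qed

\begin{remark}
In the plane, $\log N_2(n)=n\log n+O(n\log\log n)$.
The upper bound follows from Silvanus and Vygen (2017).
For the lower bound, take $\gamma_1,\dots,\gamma_m\in(0,1)$ such that $1,\gamma_1,\dots,\gamma_m$ are
linearly independent over $\Q$. Fill the container $[0,1)\times[0,m)$ with boxes of height $1$:
a frame of $m$ boxes of widths $1-\gamma_j$, and $mq$ slabs of widths $\gamma_{f(v)}/q$.
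A packing of the average for $f$ and $f'$ has no empty space, so each horizontal line through the container
meets boxes of total width $1$. By independence, these are one frame box $j$ and slabs with
$f(v)=f'(v)=j$. Hence $f=f'$, and we count the maps $f$ as above.
\end{remark}

\section{Conclusions}

We have shown that the graph-theoretic characterization of orthogonal packing can be confined to
a fixed list of $n^{(d+o(1))n}$ patterns. For every $d\ge3$, this exponent is optimal, even among all
descriptions of the packable sizes as a union of convex sets.

Two questions remain open. First, our bounds differ by a factor of $(\log n)^{O(n)}$, so we do not know
whether $N_d(n)$ is within a factor $2^{O(n)}$ of $(n!)^d$. Second, our list consists of cocomparability
graphs. If one insists on interval graphs, the lower bound still applies, but we have not determined
the exponent.

\section*{References}
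\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Backer, J. and J.~M. Keil (2010). The mono- and bichromatic empty rectangle and square problems
in all dimensions. In {\em Proc.\ LATIN 2010}.
\item Bayer, D., I.~Peeva, and B.~Sturmfels (1998). Monomial resolutions.
{\em Mathematical Research Letters 5}, 31--46.
\item Bonichon, N., T.~Muller, and A.~Tanasa (2025). Higher dimensional floorplans and Baxter
$d$-permutations. arXiv:2504.01116.
\item Clarkson, K.~L. and P.~W. Shor (1989). Applications of random sampling in computational
geometry, II. {\em Discrete \& Computational Geometry 4}, 387--421.
\item Dehn, M. (1903). \"Uber Zerlegung von Rechtecken in Rechtecke.
{\em Mathematische Annalen 57}, 314--332.
\item Dumitrescu, A. and M.~Jiang (2013). On the largest empty axis-parallel box amidst $n$ points.
{\em Algorithmica 66}. See also arXiv:0909.3127, Appendix~D.
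\item Fekete, S.~P. and J.~Schepers (2004). A combinatorial characterization of higher-dimensional
orthogonal packing. {\em Mathematics of Operations Research 29}, 353--368. arXiv:cs/0310032.
\item Haussler, D. and E.~Welzl (1987). $\varepsilon$-nets and simplex range queries.
{\em Discrete \& Computational Geometry 2}, 127--151.
\item Jerrum, M. (1985). Complementary partial orders and rectangle packing.
Technical report, University of Edinburgh.
\item Kaplan, H., N.~Rubin, M.~Sharir, and E.~Verbin (2008). Efficient colored orthogonal range
counting. {\em SIAM Journal on Computing 38}, 982--1011.
\item Lubin, M., J.~P. Vielma, and I.~Zadik (2022). Mixed-integer convex representability.
{\em Mathematics of Operations Research 47}. arXiv:1706.05135.
\item McMullen, P. (1970). The maximum numbers of faces of a convex polytope.
{\em Mathematika 17}, 179--184.
\item Murata, H., K.~Fujiyoshi, S.~Nakatake, and Y.~Kajitani (1996). VLSI module placement based on
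rectangle-packing by the sequence-pair. {\em IEEE Transactions on Computer-Aided Design 15}, 1518--1524.
\item Silvanus, J. and J.~Vygen (2017). Few sequence pairs suffice: Representing all rectangle
placements. arXiv:1708.09779.
\item Wang, R., E.~F.~Y. Young, Y.~Zhu, F.~Chung Graham, R.~Graham, and C.-K. Cheng (2008).
3-D floorplanning using labeled tree and dual sequences. In {\em Proc.\ ISPD 2008}.
\item Yamazaki, H., K.~Sakanushi, S.~Nakatake, and Y.~Kajitani (2000). The 3D-packing by meta data
structure and packing heuristics. {\em IEICE Transactions on Fundamentals E83-A}, 639--645.
\end{list}

\end{document}
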